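\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\Qcm}{\mathbb Q^{\mathrm{cm}}}
\newcommand{\Qab}{\mathbb Q^{\mathrm{ab}}}
\newcommand{\Eg}{E^{\mathrm{gen}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fP}{\mathfrak P}
\newcommand{\Nm}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\GL}{GL}
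\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\wt}{wt}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{mthm}{Theorem}
\newtheorem{mcor}[mthm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Rationality fields of CM forms]{Uniform finiteness and classification of\\ rationality fields of CM forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that CM Hilbert newforms of bounded weight, taken over all totally real fields at once and with arbitrary nebentypus, have only finitely many rationality fields of each degree, and we bound the discriminants effectively. The proof uses the recent zero-free half-plane for Dedekind zeta functions. Over $\Q$ and for trivial nebentypus, where Martin proved finiteness under a Riemann hypothesis, we determine all the rationality fields in every weight and every degree. In weight $2$, the number of such subfields of $\R$ with degree at most $X$ is asymptotic to $cX^3/\sqrt{\log X}$.
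\end{abstract}

\maketitle

\section{Introduction}

This paper concerns a conjecture of Martin \cite[Conjecture 1(a)]{martin}. Write $K_f$ for the rationality field of a newform $f$, that is, the subfield of $\C$ generated by its Hecke eigenvalues.

\begin{conj}
Given $k$ and $d$, the weight $k$ newforms with trivial nebentypus have only finitely many rationality fields of degree $d$.
\end{conj}

The main theorem of \cite{martin} is the CM case of this conjecture. It assumes the Extended Riemann Hypothesis (ERH) for quadratic characters, except for certain pairs $(k,d)$. Earlier, Sch\"utt \cite{schutt} had studied CM forms with $K_f=\Q$, and Gonz\'alez \cite{gonzalez} had proved finiteness for CM forms of weight $2$, unconditionally and for any nebentypus.

The role of ERH in \cite{martin} is to supply small split primes, and a zero-free half-plane does this just as well. Such a half-plane has been obtained in recent preprints, by OpenAI \cite{openai} for Dirichlet $L$-functions and by Cureton--Thorner \cite{CT} and Liu \cite{liu} for all Dedekind zeta functions. We state it as Theorem~\ref{thm:qrh}; see \cite{FSW} for applications to class groups. Martin's theorem thereby becomes unconditional, and we claim no credit for that. The results below are, as far as we know, new even if one assumes the generalized Riemann hypothesis.

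Our first result is that finiteness persists when the base field runs over all totally real fields, with no bound on the degree.

\begin{mthm}\label{thm:main}
There is an absolute, effectively computable constant $c_0$ with the following property. Let $f$ be a CM Hilbert newform over any totally real field, of any level and nebentypus, whose weights have the same parity and lie between $2$ and $k$. If $K=K_f$ has degree $d$, then
\[ \log|\Delta_K|\le c_0\,k\,d^3\log(kd). \]
In particular, for given $k$ and $d$, only finitely many fields $K$ occur.
\end{mthm}

The form $f$ comes from a Gr\"ossencharacter $\psi$ of a CM field $M$. We have no control over $M$, but the infinity type of $\psi$ is induced from a CM subfield $E$ of bounded degree. Because $M$ is a CM field, every ideal class of the form $[\fa/\bar\fa]$ in $E$ is a norm from $M$. A small split prime of $E$ then gives a small algebraic integer in the value field of $\psi$, and this bounds the discriminant. The same method applies to CM Galois representations of any rank (Theorem~\ref{thm:galois}), which gives a CM case of the finiteness for motives suggested in \cite{martin}.

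The use of a small split prime goes back to Boyd--Kisilevsky \cite{BK} and Weinberger \cite{weinberger}, and to Tsimerman \cite{tsimerman} and Ullmo--Yafaev \cite{UY} for CM fields of higher degree. Related finiteness theorems for CM abelian varieties are due to Orr--Skorobogatov \cite{OS} over fields of bounded degree, and to Kawaguchi--Pazuki \cite{KP} over infinite extensions with a large Northcott number.

\begin{rem}
The weight must be bounded in Theorem~\ref{thm:main}. For a prime $p\equiv3\bmod4$, Theorem~\ref{thm:class} shows that $\Q(\sqrt p)$ occurs over $\Q$ in weight $h_{\Q(\sqrt{-p})}+1$. We do not expect uniformity in the base field for non-CM forms, since Hilbert modular varieties have many totally real points and the resulting abelian varieties are potentially modular (cf.\ \cite{taylor}). The non-CM case of the conjecture over $\Q$ remains open, and we prove nothing about it.
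\end{rem}

We next ask which fields occur over $\Q$. The second theorem of \cite{martin} answers this for $k=2$ and $d=2,3$, under ERH and by computer calculation; the case $d=2$ is also in \cite{gonzalez}. We give the answer for all $k$ and $d$.

Let $E$ be an imaginary quadratic field with genus field $\Eg$, and let $\Cl(E)^n$ be the group of $n$-th powers in its class group. Following Hecke, call $\lambda\in\Qbar^\times$ an \emph{ideal number} for a fractional ideal $\fa$ if, for some $n\ge1$, the power $\lambda^n$ lies in $E$ and generates $\fa^n$. Call $E$ \emph{special} if it is $\Q(\sqrt{-s})$ or $\Q(\sqrt{-2s})$, where $s>1$ is squarefree, $s\equiv1\bmod8$, and all prime factors of $s$ are $\pm1\bmod8$. In these two cases put $\varpi=1+i$ and $\varpi=\sqrt{-2}$, respectively. The prime $\fp_2$ above $2$ in a special field lies in the principal genus, so we may choose $\gamma\in E$ with $\gamma\fo_E=\fp_2\fb^2$ for some ideal $\fb$.

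\begin{mthm}\label{thm:class}
Let $k\ge2$ be even, let $\ell=k-1$, and let the classes of $\fa_1,\dots,\fa_g$ generate $\Cl(E)^\ell$. The rationality fields of the weight $k$ newforms with trivial nebentypus and CM by $E$ are exactly the fields $K=L\cap\R$ with
\begin{equation}\label{eq:cand}
L=\Eg(\zeta,\lambda_1,\dots,\lambda_g),
\end{equation}
where $\zeta$ is any root of unity and $\lambda_j$ is any ideal number for $\fa_j$, subject to one condition:
\begin{equation}\label{eq:GW}
\text{if $E$ is special and $\zeta_8\in L$, then $\sqrt{\varpi\gamma}\in L$.}
\end{equation}
For such $K$ we have $L=EK$, the maximal abelian subfield $A$ of $L$ is generated over $\Eg$ by a root of unity, and
\[ [K:\Q]=\#\Cl(E)^\ell\cdot[A:\Eg]. \]
Each field $A$ of this form arises from exactly $\#\Cl(E)^{2\ell}$ subfields $K\subset\R$, or from half that number if $E$ is special and $\zeta_8\in A$.
\end{mthm}

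This theorem uses no zero-free region. The Kummer theory behind the degree formula follows Rohrlich \cite{rohrlich} and Yang \cite[Section 3]{yang}. In weight $2$, Yang proved that $h_E$ divides the degree and described the characters for which equality holds. The main new point is to decide which of the possible fields are attained. We do this by a local--global argument, and \eqref{eq:GW} comes from the exceptional case of the Grunwald--Wang theorem.

For $k=d=2$, the degree formula leaves two options. Either $h_E=1$ and $L=E(\zeta)$ is quadratic over $E$, or $h_E=2$ and $L=\Eg$ is the Hilbert class field. The second was observed by computation in \cite{martin}, where the lack of a conceptual proof is noted. In odd degree one gets a closed formula.

\begin{mcor}\label{cor:odd}
Let $d>1$ be odd. Up to isomorphism, the number of degree $d$ rationality fields of weight $2$ CM newforms with trivial nebentypus is
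\[ \#\{E:h_E=d\}+\#\{p^j: p\equiv3\bmod4\text{ prime},\ j\ge1,\ h_{\Q(\sqrt{-p})}\,\varphi(p^j)=2d\}. \]
\end{mcor}

Table~\ref{tab:odd} evaluates this using the class number lists of Watkins \cite{watkins}. The entry for $d=3$ agrees with \cite{martin}.

\begin{table}[ht]
\begin{tabular}{c||c|c|c|c|c|c|c}
$d$ & 3 & 5 & 7 & 9 & 11 & 13 & 15\\ \hline
$\#\{E:h_E=d\}$ & 16 & 25 & 31 & 34 & 41 & 37 & 68\\
rationality fields & 18 & 26 & 31 & 36 & 41 & 37 & 68
\end{tabular}
\medskip
\caption{Numbers of rationality fields of odd degree in weight 2}
\label{tab:odd}
\end{table}

Lastly, we measure how fast these finite lists grow. Let $R_k(X)$ be the number of subfields of $\R$ of degree at most $X$ which are rationality fields of weight $k$ CM newforms over $\Q$ with trivial nebentypus.

\begin{mthm}\label{thm:count}
There is a constant $c>0$ such that
\[ R_2(X)\sim c\,\frac{X^3}{\sqrt{\log X}}\qquad(X\to\infty). \]
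For every even $k$ and every $\eps>0$, we have $R_k(X)\ll_{k,\eps}X^{2k-1+\eps}$.
\end{mthm}

We do not expect the exponent $2k-1$ to be sharp for $k>2$. The obstacle there is the limited knowledge of $(k-1)$-torsion in class groups.

\section{CM forms}

Here we fix conventions, pass from rationality fields to value fields, and state the analytic input.

\subsection{Notation}

Number fields are subfields of $\Qbar\subset\C$. Complex conjugation is denoted by $\iota$ or by a bar. For a number field $F$, the symbols $\fo_F$, $\Delta_F$, $\Cl(F)$, $h_F$, $\mu_F$ and $G_F$ denote its ring of integers, discriminant, class group, class number, roots of unity and absolute Galois group. Norms are written $\Nm$. The root discriminant $\rd(F)=|\Delta_F|^{1/[F:\Q]}$ satisfies
\[ \rd(F)\le\rd(FF')\le\rd(F)\rd(F'). \]
Let $\I_F$ be the group of finite ideles, and $(x)$ the ideal of $x\in\I_F$. Ideals of different fields are compared in a common extension.

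Let $\Qcm$ be the compositum of all CM fields. It is Galois over $\Q$, the element $\iota$ is central in its Galois group, and the number fields in it are the totally real fields and the CM fields. Put
\[ e(F)=[F:F\cap\Qcm]=[F\Qcm:\Qcm]. \]

\subsection{Gr\"ossencharacters and CM forms}

See \cite[Chapter 0]{schappacher} for the following facts. A \emph{type} is a locally constant function $t:G_\Q\to\Z$ which factors through $\Gal(\Qcm/\Q)$ and for which $\wt(t)=t(\sigma)+t(\iota\sigma)$ is independent of $\sigma$. We call $\max t-\min t$ its \emph{width}. Let $E_t$ and $E_t^*$ be the fixed fields of the stabilizers of $t$ under right and left translation, respectively. They have the same Galois closure, and $t$ factors through its Galois group. Both are CM fields unless $t$ is constant, in which case both are $\Q$.

If $M\supset E_t$, we may view $t$ as a function on the embeddings of $M$. Put $t_M(\alpha)=\prod_\sigma\sigma(\alpha)^{t(\sigma)}\in E_t^*$ for $\alpha\in M^\times$, and define $t_M(\fA)$ for an ideal $\fA$ by the same formula. Then $t_M=t_{E_t}\circ\Nm_{M/E_t}$.

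A \emph{Gr\"ossencharacter} of $M$ of type $t$ is a homomorphism $\psi:\I_M\to\Qbar^\times$ with open kernel which agrees with $t_M$ on the totally positive elements of $M^\times$. One exists for every $M\supset E_t$. As usual, $\psi$ is also regarded as a function on ideals prime to its conductor. The values of $\psi$ generate a number field $L_\psi$, the \emph{value field}. For $\tau\in G_\Q$, the character $\psi^\tau=\tau\circ\psi$ has type $\tau t:\sigma\mapsto t(\tau^{-1}\sigma)$, and hence $E_t^*\subset L_\psi$.

Every $x\in\I_M$ has a power which is a totally positive element of $M^\times$ times a unit idele in $\ker\psi$. It follows that some power of $\psi(x)$ lies in $E_t^*$, and that
\begin{equation}\label{eq:values}
(\psi(x))=t_M((x)),\qquad |\psi^\tau(x)|^2=\Nm((x))^{\wt(t)}\quad(\tau\in G_\Q).
\end{equation}

Let $f$ be a CM Hilbert newform over $F$ with weights $k_v\ge2$ of the same parity, and let $k_0=\max k_v$. In the usual arithmetic normalization, the Hecke eigenvalues of $f$ are
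\[ a_{\mathfrak n}(f)=\sum_{\Nm_{M/F}\fA=\mathfrak n}\psi(\fA). \]
Here $\psi$ is a Gr\"ossencharacter of a CM quadratic extension $M/F$, and $\fA$ runs over integral ideals prime to its conductor. The type takes the values $(k_0-k_v)/2$ and $(k_0+k_v)/2-1$ at the two embeddings above $v$, so its width is $k_0-1$. We write $f=f_\psi$.

\subsection{Rationality fields and value fields}

The next lemma extends \cite[Lemma 2.2]{martin}.

\begin{lem}\label{lem:index}
If $f=f_\psi$, then $K_f\subset L_\psi$ and $[L_\psi:K_f]\le2$.
\end{lem}

\begin{proof}
The inclusion is clear. Suppose $\tau$ fixes $K_f$. Then
\[ \psi^\tau(\fP)+\psi^\tau(\bar\fP)=\psi(\fP)+\psi(\bar\fP) \]
for almost all primes $\fP$ of $M$ that are split over $F$. These primes have density one. Apply the Chebotarev theorem and linear independence of characters to the associated $p$-adic characters of $G_M$. We find that $\psi^\tau$ is $\psi$ or $\psi\circ\iota$, so $\psi$ has at most two conjugates over $K_f$.
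\end{proof}

\subsection{The zero-free half-plane}

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{CT}, \cite[Main theorem]{liu}}]\label{thm:qrh}
Dedekind zeta functions and Dirichlet $L$-functions have no zeros with $\operatorname{Re}s>31/32$.
\end{thm}

For Dirichlet $L$-functions this is due to \cite{openai}, with $7/8$ in place of $31/32$. Liu obtains a constant below $7/8$ for all number fields. Any absolute constant less than $1$ would serve here. We use the theorem only through the two lemmas of Appendix~\ref{sec:app}.

\section{Value fields over arbitrary base fields}

This section proves the following bound and deduces Theorem~\ref{thm:main}. Implied constants are absolute and effective.

\begin{thm}\label{thm:value}
Let $\psi$ be a Gr\"ossencharacter of a number field $M$, and put $e=e(M)$. Suppose its type has width at most $m$ and $[L_\psi:\Q]\le n$, where $m\ge1$ and $n\ge2$. Then
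\[ \log\rd(L_\psi)\ll emn^2\log(emn). \]
\end{thm}

Let $t$ be the type of $\psi$, and write $E=E_t$, $E^*=E_t^*$ and $L=L_\psi$.

\subsection{Ideal classes and the reflex field}

Assume in this subsection that $t$ is not constant, so that $E$ is a CM field. For quadratic $E$, the next lemma reflects the classical fact that the Hilbert class field meets $\Qcm$ in the genus field.

\begin{lem}\label{lem:norm}
For each ideal $\fa$ of $E$ there are $\alpha\in E^\times$ and an ideal $\fA$ of $M$ with $(\fa/\bar\fa)^e=\alpha\,\Nm_{M/E}\fA$.
\end{lem}

\begin{proof}
Let $M_0=M\cap\Qcm$, and let $H'$ be the intersection of $M_0$ with the Hilbert class field of $E$. The Artin map identifies the cokernel of $\Nm:\Cl(M_0)\to\Cl(E)$ with $\Gal(H'/E)$. Since $H'\subset\Qcm$, the automorphism $\iota$ preserves $H'$ and commutes with $\Gal(H'/E)$. So $\fa$ and $\bar\fa$ have the same Artin symbol, and the class of $\fa/\bar\fa$ is the norm of the class of an ideal $\fA_0$ of $M_0$. Take $\fA=\fA_0\fo_M$.
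\end{proof}

\begin{prop}\label{prop:gen}
For each ideal $\fa$ of $E$, the ideal $t_E(\fa/\bar\fa)^e$ has a generator $\xi\in L$ all of whose conjugates have absolute value $1$.
\end{prop}

\begin{proof}
Take $\alpha$ and $\fA=(x)$ as in Lemma~\ref{lem:norm}, and put $\xi=t_E(\alpha)\psi(x)\in L$. By \eqref{eq:values}, it generates the required ideal. Also $|\tau\xi|^2=(\Nm\alpha\cdot\Nm\fA)^{\wt(t)}=1$ for every $\tau$, because $\fa/\bar\fa$ has absolute norm $1$.
\end{proof}

\begin{prop}\label{prop:reflex}
We have $\log\rd(E^*)\ll emn^2\log(emn)$.
\end{prop}

\begin{proof}
Let $N$ be the common Galois closure of $E$ and $E^*$. Let $p$ be the least prime that splits completely in $N$, and fix $\fP\mid p$ in $N$. Proposition~\ref{prop:gen}, applied to the prime of $E$ below $\fP$, gives $\xi\in L$ with
\[ (\xi)=\prod_{\sigma\in\Gal(N/\Q)}(\sigma\fP)^{e(t(\sigma)-t(\iota\sigma))}. \]
The primes $\sigma\fP$ are distinct, and $t(\sigma)-t(\iota\sigma)=2t(\sigma)-\wt(t)$. Hence any $\tau\in G_\Q$ that fixes $\xi$ satisfies $\tau t=t$. This shows that $E^*\subset\Q(\xi)$.

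The number $p^{em}\xi$ is an algebraic integer of degree at most $n$, and its conjugates have absolute value $p^{em}$. Estimating the discriminant of its minimal polynomial gives
\[ r:=\log\rd(E^*)\le\log\rd(\Q(\xi))\le n\log(2p^{em}). \]
On the other hand, $N$ is a compositum of at most $n$ conjugates of $E^*$, so $\log|\Delta_N|\le n!\,nr$. By Lemma~\ref{lem:split}, $\log p\ll n\log n+\log(2+r)$. Therefore
\[ r\ll emn\bigl(n\log n+\log(2+r)\bigr), \]
which implies the stated bound.
\end{proof}

\subsection{Ramification in value fields}

Now let $t$ be arbitrary.

\begin{lem}\label{lem:ram}
The extension $L/E^*$ is unramified above every prime $q>n+1$, and $\log\rd(L)\le\log\rd(E^*)+O(n)$.
\end{lem}

\begin{proof}
By weak approximation, $L$ is generated over $E^*$ by the values $\lambda=\psi(x)$ at ideles $x$ whose components above $q$ are $1$. Such a $\lambda$ is a unit above $q$ by \eqref{eq:values}, and it has some finite order $s$ in $L^\times/(E^*)^\times$.

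Suppose $q\mid s$. The polynomial $X^q-\lambda^s\in E^*[X]$ has the root $\lambda^{s/q}$, which lies in $L$ but not in $E^*$. If the polynomial is irreducible, then $q\le n$. Otherwise it also has a root in $E^*$, so $\zeta_q\in L$ and $q-1\le n$. Both are impossible. Thus $q\nmid s$, and $X^s-\lambda^s$ is separable modulo every prime above $q$. This proves the first claim.

A prime $\mathfrak Q$ of $L$ with ramification index $e'$ over $E^*$ occurs in the different with exponent at most $e'-1+v_{\mathfrak Q}(e')$ \cite[III, \S6]{serre}. So the different of $L/E^*$ divides the integer $\prod_{q\le n+1}q^{1+\lfloor\log n/\log q\rfloor}$. Its logarithm is $O(n)$ by Chebyshev's bound.
\end{proof}

Proposition~\ref{prop:reflex} and Lemma~\ref{lem:ram} prove Theorem~\ref{thm:value}; when $t$ is constant, $E^*=\Q$ and the lemma suffices.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $f=f_\psi$. By Lemma~\ref{lem:index}, Theorem~\ref{thm:value} applies with $e=1$, $m=k-1$ and $n=2d$. Now use $\log|\Delta_K|\le d\log\rd(L_\psi)$. Finiteness follows from Hermite's theorem.
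\end{proof}

\subsection{Higher rank}

Fix an embedding $\Qbar\subset\Qbar_p$, so that Gr\"ossencharacters give $p$-adic Galois characters. Call a continuous representation $\rho:G_F\to\GL_n(\Qbar_p)$ \emph{CM of width at most $m$} if its restriction to some open subgroup is a direct sum of Gr\"ossencharacters whose types have width at most $m$. Let $K_\rho$ be the smallest field containing almost all of its Frobenius traces.

\begin{thm}\label{thm:galois}
Fix $n,m,d,e$. As $F$ runs over the number fields with $e(F)\le e$, and $\rho$ over the $n$-dimensional CM representations of $G_F$ of width at most $m$, only finitely many fields $K_\rho$ of degree $d$ occur.
\end{thm}

\begin{proof}
For each type $t$ fix a Gr\"ossencharacter $\psi_t$ of $E_t$ of that type, in such a way that adding a constant to $t$ multiplies $\psi_t$ by a power of the norm.

Restrict $\rho$ to a small open normal subgroup, and let $V_t$ be the sum of the constituents of type $t$. The group $G_F$ permutes the nonzero $V_t$ through right translation of types, and the stabilizer of $V_t$ is $G_{FE_t}$. As a representation of this group, $V_t\simeq\psi_t\otimes\eta_t$ with $\eta_t$ of finite image. Summing over representatives of the orbits, we get
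\[ \rho\simeq\bigoplus_t\Ind_{FE_t}^F(\psi_t\otimes\eta_t). \]

For $\sigma\in G_\Q$, define $\rho^\sigma$ by the same formula with $\psi_t^\sigma\otimes\eta_t^\sigma$. Almost all its Frobenius traces are the $\sigma$-conjugates of those of $\rho$. Both representations are semisimple, so they are isomorphic if $\sigma$ fixes $K_\rho$. Since $E_{\sigma t}=E_t$, comparing the parts of type $\sigma t$ gives
\begin{equation}\label{eq:conj}
\psi_t^\sigma\otimes\eta_t^\sigma\simeq V_{\sigma t}\qquad(\sigma\in G_{K_\rho}).
\end{equation}

Thus the Gr\"ossencharacter $\det V_t$ of $FE_t$ has at most $n$ conjugates over $K_\rho$, and its value field has degree at most $nd$. Its type $(\dim V_t)\,t$ has width at most $nm$, and $e(FE_t)=e(F)$. By Theorem~\ref{thm:value}, there are finitely many possibilities for $E_t^*$, and hence for $t$ up to adding a constant. So all the $\psi_t$ that occur take values in one number field $L_0$, depending only on $n,m,d,e$.

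If $\sigma$ fixes $K_\rho L_0$, then $\sigma t=t$, and \eqref{eq:conj} gives $\eta_t^\sigma\simeq\eta_t$. The eigenvalues of $\eta_t$ are therefore roots of unity of degree at most $nd[L_0:\Q]$. Adjoining all such roots of unity to $L_0$ gives a fixed number field that contains $K_\rho$.
\end{proof}

\section{Value fields for imaginary quadratic fields}

Here we prove Theorem~\ref{thm:class}. Fix an imaginary quadratic field $E$ and an odd integer $\ell\ge1$. Factor $\Delta_E=\prod\delta_p$ into prime discriminants. By genus theory, $\Eg$ is generated by the $\sqrt{\delta_p}$, the group $\Cl(E)[2]$ is generated by the ramified primes, and $[\Eg:E]=\#\Cl(E)[2]$. In the special case, two choices of $\gamma$ differ by a square in $E$ times a positive or negative divisor of $\Delta_E$. This is a square in $\Eg(\zeta_8)$, so \eqref{eq:GW} does not depend on the choice.

Let $\chi_E=\prod_p\chi_p$ be the quadratic character of $\I_\Q$ attached to $E$. Call a Gr\"ossencharacter $\psi$ of $E$ \emph{admissible} if
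\begin{equation}\label{eq:adm}
\psi(\alpha)=\alpha^\ell\quad(\alpha\in E^\times),\qquad \psi(a)=\chi_E(a)|a|^{-\ell}\quad(a\in\I_\Q).
\end{equation}
By theorems of Hecke, Shimura and Ribet, the newforms of weight $\ell+1$ with trivial nebentypus and CM by $E$ are exactly the $f_\psi$ with $\psi$ admissible (see \cite{ribet} and \cite[Section 2.2]{martin}). Their rationality fields are totally real, so Lemma~\ref{lem:index} gives $K_f=L_\psi\cap\R$ and $L_\psi=EK_f$. We must therefore find the value fields of admissible characters.

Put $B=E^\times\I_\Q=E^\times\hat\Z^\times$ and $\cG=\I_E/B$. The group $\cG$ is profinite, and $B\cap\hat\fo_E^\times=\mu_E\hat\Z^\times$. Since $\ell$ is odd, the two formulas in \eqref{eq:adm} agree on $\Q^\times$ and define a character of $B$. A unit idele in $B$ that is $1\bmod\Delta_E$ lies in $\hat\Z^\times$, and so is killed by this character. Hence the character extends to $\I_E$ with open kernel. Thus admissible characters exist, and they form a coset of the dual group $\widehat\cG$.

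\subsection{Fields generated by ideal numbers}

The ideal numbers for a given ideal form a coset of the group $\mu_\infty$ of all roots of unity. If $\psi$ is admissible, then $\psi(y)$ is an ideal number for $(y)^\ell$. Part (b) of the next lemma is a case of Schinzel's theorem on abelian binomials \cite{schinzel}, and we include the well-known short argument.

\begin{lem}\label{lem:ab}
\textup{(a)} If $\fa^2$ is principal, then $\Eg$ contains an ideal number for $\fa$.

\textup{(b)} If $\Qab$ contains an ideal number for $\fa$, then $\fa^2$ is principal.
\end{lem}

\begin{proof}
For (a) it suffices to treat the prime above a ramified $p$. Use $\sqrt{\delta_p}$ if $p$ is odd, $\frac12\sqrt{\delta_2}$ if $\delta_2=\pm8$, and $1+i$ if $\delta_2=-4$.

For (b), let $\lambda\in\Qab$ be such that $\lambda^n\in E$ generates $\fa^n$. Let $r\mid n$ be the order of the class of $\fa$. Suppose $\tau\in\Gal(\Qab/E)$ acts on $\mu_n$ as the $a$-th power. Every element of $\Gal(\Qab/E)$ commutes with $\tau$ and multiplies $\lambda$ by an element of $\mu_n$, so it fixes $\tau(\lambda)/\lambda^a$. This number therefore lies in $E$, and it generates $\fa^{1-a}$. So $r\mid a-1$. As $\tau$ was arbitrary, $\mu_r\subset E$. The two fields with $\mu_E\ne\{\pm1\}$ have class number $1$, so $r\le2$.
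\end{proof}

Let $\Gamma$ be the group of ideal numbers for ideals with class in $\Cl(E)^\ell$, and put
\[ C=\Cl(E)^\ell/\Cl(E)[2]\simeq\Cl(E)^{2\ell},\qquad\Omega=\Qab(\Gamma). \]
Lemma~\ref{lem:ab} says that $\Gamma/(\Gamma\cap\Qab)\simeq C$. By Kummer theory,
\begin{equation}\label{eq:kummer}
\Gal(\Omega/\Qab)\simeq\Hom(C,\mu_\infty).
\end{equation}
We call a field of the form \eqref{eq:cand} a \emph{candidate}.

\begin{prop}\label{prop:cand}
If $L$ is a candidate, then $L\cap\Qab=\Eg(\mu_L)$, and $L$ has degree $\#C$ over this field. Each field $A=\Eg(\zeta)$ equals $L\cap\Qab$ for exactly $\#C$ candidates $L$. If $E$ is special and $\zeta_8\in A$, exactly half of them satisfy \eqref{eq:GW}.
\end{prop}

\begin{proof}
For $A=\Eg(\zeta)$, Lemma~\ref{lem:ab} gives an exact sequence
\begin{equation}\label{eq:seq}
1\to\mu_\infty/\mu_A\to\Gamma/(\Gamma\cap A)\to C\to1.
\end{equation}
The first group is isomorphic to $\Q/\Z$. So the sequence splits, and its splittings form a torsor under $\Hom(C,\mu_\infty/\mu_A)$, a group of order $\#C$.

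Let $W/(\Gamma\cap A)$ be the image of a splitting, and put $L=A(W)$. Since $\Gamma=\mu_\infty W$, this field is a candidate and $L\Qab=\Omega$. It is spanned over $A$ by $\#C$ elements. By \eqref{eq:kummer}, it follows that $[L:A]=\#C$ and $L\cap\Qab=A$. In particular $\mu_L=\mu_A$, so $W=\Gamma\cap L$ is determined by $L$. Conversely, let $L$ be a candidate and put $A=\Eg(\mu_L)$. Then $W=\Gamma\cap L$ defines a splitting of \eqref{eq:seq}, and $L=A(W)$. This proves the first two assertions.

Now let $E$ be special and $\zeta_8\in A$. Then $\sqrt{\gamma/\varpi}$ is an ideal number for $\fb$, and its square lies in $A$. As $\fp_2$ is not principal, the class of $\fb$ has order $4$. It therefore lies in $\Cl(E)^\ell$ and has order $2$ in $C$. This element of $C$ has two lifts of order $2$ in \eqref{eq:seq}, and each is chosen by half of the splittings. Condition \eqref{eq:GW} says that the chosen lift is $\sqrt{\gamma/\varpi}$.
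\end{proof}

\subsection{Forced values}

Conditions \eqref{eq:adm} restrict the values of $\psi$ on ideles of finite order modulo $B$. We begin with those supported at one prime. Write $E_p=E\otimes\Q_p$, and let $\psi_p$ be the restriction of $\psi$ to $E_p^\times$.

\begin{lem}\label{lem:local}
Let $\psi$ be admissible. Then $\Eg\subset L_\psi$. If $y\in E_p^\times$ and $y^w\in\Q_p^\times$, then $\psi_p(y)\in\Eg(\mu_w)$.
\end{lem}

\begin{proof}
Let $p$ be ramified. Since $-\Delta_E$ is a norm and $\chi_p(-1)$ is the sign of $\delta_p$,
\[ \psi_p(\sqrt{\Delta_E})^2=\chi_p(\Delta_E)\,|\Delta_E|_p^{-\ell}=\delta_p^{\,\ell}. \]
As $\ell$ is odd, this proves that $\Eg\subset L_\psi$. It also shows that $\psi_p(\sqrt{\Delta_E})\in\Eg$.

The map $y\mapsto y/\bar y$ embeds $E_p^\times/\Q_p^\times$ in the group of elements of norm $1$. For ramified $p$, the torsion in the latter group is $\mu_4$ if $E_p=\Q_2(i)$, is $\mu_6$ if $E_p=\Q_3(\sqrt{-3})$, and is $\{\pm1\}$ otherwise. So the torsion of $E_p^\times/\Q_p^\times$ is generated by $\sqrt{\Delta_E}$, together with $1+i$ or $\zeta_3$ in the two exceptional cases. In the first case $i\in\Eg$ and $\psi_2(1+i)^4=\psi_2(-4)=(1+i)^{4\ell}$. In the second, $\psi_3(\zeta_3)\in\mu_3\subset\Eg$. Hence $\psi_p(y)\in\Eg$ for all ramified $p$.

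If $p$ is unramified and $y^w\in\Q_p^\times$, then $y=p^ju$ with $u$ a unit. Here $\psi_p(p)\in\Q$, and $\psi_p(u)^w=1$ because $\psi_p$ is trivial on $\Z_p^\times$.
\end{proof}

For special fields there is one more forced value, of a global nature.

\begin{lem}\label{lem:special}
Let $E$ be special. There are $y_0\in\I_E$ and $\beta\in E^\times$ such that $y_0^8\in B$ and $(y_0/\bar y_0)^8=\beta^8/16$, and such that, for a suitable choice of $\gamma$,
\[ \psi(y_0)^8=(\gamma/\varpi)^{4\ell}\quad\text{for every admissible }\psi. \]
\end{lem}

\begin{proof}
We first construct $z\in\I_E$ with $z\bar z=2$ and $z_p^4=\pm4$ for all $p$. Since $E_2\simeq\Q_2(\varpi)$, we may take $z_2=\varpi$. If $p\equiv\pm1\bmod8$, take $z_p=\sqrt2\in\Q_p$; this covers all odd ramified primes. For any other $p$, exactly one of $1+i$ and $\sqrt{-2}$ lies in $\Q_p$. Call it $u$, and call the other $u'$. Take $z_p=(u,2/u)$ if $p$ splits, and $z_p=u'$ if $p$ is inert.

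By the Hasse norm theorem, there is $\beta\in E$ with $\beta\bar\beta=2$. By Hilbert's Theorem 90, $\beta/z=y_0/\bar y_0$ for some idele $y_0$. Then $(y_0/\bar y_0)^8=\beta^8/16$, and
\[ y_0^8=\beta^4a,\qquad a=z^{-4}(y_0\bar y_0)^4\in\I_\Q. \]
Let $\fb=(y_0)$ and $\gamma=\beta\,\Nm\fb$. As $(z)=\fp_2$, we have $\gamma\fo_E=\fp_2\fb^2$ and $|a|^{-1}=(\Nm\fb)^4/4$. Only the prime $2$ contributes to $\chi_E(a)$, and $\chi_2(\varpi^4)$ is the sign of $\varpi^4=\pm4$. Now \eqref{eq:adm} gives $\psi(y_0)^8=\beta^{4\ell}\bigl((\Nm\fb)^4/\varpi^4\bigr)^\ell$, as claimed.
\end{proof}

\subsection{Existence of characters}

We now show that the forced values are the only obstructions.

\begin{lem}\label{lem:dual}
Let $L$ be a candidate, $w=\#\mu_L$, and $\psi_0$ an admissible character. Suppose $\psi_0(y)\in L$ for all $y\in\I_E$ with $y^w\in B$. Then some admissible character takes all its values in $L$.
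\end{lem}

\begin{proof}
For any $y\in\I_E$, the field $L$ contains an ideal number for $(y)^\ell$. So $\psi_0(y)\in\zeta L^\times$ for some $\zeta\in\mu_\infty$, unique modulo $\mu_w$. Put $\kappa(y)=\zeta^w$. Then $\kappa$ is a character of $\I_E$, and $\kappa(y)=1$ if and only if $\psi_0(y)\in L$. In particular $\kappa\in\widehat\cG$. By hypothesis $\kappa$ is trivial on the $w$-torsion of $\cG$. Pontryagin duality gives $\kappa=\chi^w$ for some $\chi\in\widehat\cG$, and $\psi_0\chi^{-1}$ takes values in $L$.
\end{proof}

We need the Grunwald--Wang theorem \cite[Chapter X, Theorem 1]{AT}, which for $E$ says the following. Suppose $\theta\in E^\times$ is a $w$-th power in every completion of $E$, but not in $E$. Then $8\mid w$; none of $-1,2,-2$ is a square in $E$; one of them is a square in each completion above $2$; and $\theta\in2^{w/2}(E^\times)^w$.

\begin{prop}\label{prop:exist}
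A candidate $L$ that satisfies \eqref{eq:GW} is the value field of an admissible character.
\end{prop}

\begin{proof}
We first check the hypothesis of Lemma~\ref{lem:dual}. Let $y^w\in B$. Then $\theta=(y/\bar y)^w$ is an element of $E^\times$ of norm $1$, and it is a $w$-th power in every completion.

Suppose $\theta=\beta_1^w$ with $\beta_1\in E$. Norms from $E$ are positive, so $\Nm\beta_1=1$ and $\beta_1=\alpha/\bar\alpha$ for some $\alpha\in E^\times$. After dividing $y$ by $\alpha$, we may assume $\theta=1$. Then $y_p^w\in\Q_p^\times$ for every $p$, and Lemma~\ref{lem:local} gives $\psi_0(y)\in\Eg(\mu_w)\subset L$.

Suppose instead that $\theta$ is not a $w$-th power in $E$. Then $8\mid w$ and $\theta=\beta_1^w/2^{w/2}$ with $\beta_1\in E$ of norm $2$. We claim that $E$ is special. As $2$ is a norm, all odd ramified primes are $\pm1\bmod8$. The Grunwald--Wang theorem shows that $E$ is not $\Q(i)$ or $\Q(\sqrt{-2})$, and that $E_2$ is $\Q_2(i)$, $\Q_2(\sqrt{-2})$ or $\Q_2(\sqrt2)$. It remains to exclude the last of these. The element $z=\beta_1\bar y_2/y_2\in E_2$ has norm $2$, and $(z^2/2)^{w/2}=1$. In $\Q_2(\sqrt2)$ the second property forces $z=\pm\sqrt2$, which has norm $-2$. This proves the claim.

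Take $y_0$ from Lemma~\ref{lem:special}. The idele $y/y_0$ falls under the case already treated, so $\psi_0(y/y_0)\in L$. Since $\zeta_8\in L$, condition \eqref{eq:GW} and Lemma~\ref{lem:special} give $\psi_0(y_0)\in L$. Thus $\psi_0(y)\in L$.

Lemma~\ref{lem:dual} now provides an admissible $\psi$ with $L_\psi\subset L$. We twist it to get equality. Choose $h_E+1$ primes $q\equiv1\bmod12w\Delta_E$ at which $\psi$ is unramified. Each splits as $\fq\bar\fq$. Compose the map $u\mapsto u/\bar u\bmod\fq$ with a character of $(\Z/q\Z)^\times$ of order $w$. The resulting character of $\hat\fo_E^\times$ has order $w$ and is trivial on $\mu_E\hat\Z^\times$, so it extends to some $\xi_q\in\widehat\cG$.

Each $\xi_q^w$ is a character of $\Cl(E)$, so $\xi_q^w=\xi_{q'}^w$ for two distinct primes $q,q'$. The admissible character $\psi'=\psi\xi_q/\xi_{q'}$ takes values in $L$, and it maps the units at $q$ onto $\mu_L$. Its value field contains $\Eg$ and an ideal number for each $\fa_j$. Any two ideal numbers for $\fa_j$ in $L$ differ by an element of $\mu_L$. Hence $L_{\psi'}=L$.
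\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $\psi$ be admissible and $L=L_\psi$. Then $L$ contains $\Eg$ by Lemma~\ref{lem:local}, and it contains an ideal number $\lambda_j$ for each $\fa_j$. Every value of $\psi$ lies in the group generated by $E^\times$, $\mu_L$ and the $\lambda_j$. So $L$ is a candidate. If $E$ is special and $\zeta_8\in L$, then $L$ contains $(\gamma/\varpi)^{\ell/2}$ by Lemma~\ref{lem:special}. As $\ell$ is odd, \eqref{eq:GW} holds.

The converse is Proposition~\ref{prop:exist}. The remaining assertions follow from Proposition~\ref{prop:cand}, since $[K:\Q]=[L:E]$ and $\#C\cdot[\Eg:E]=\#\Cl(E)^\ell$.
\end{proof}

\begin{rem}
The first special field is $E=\Q(\sqrt{-17})$. Its class group is cyclic of order $4$, and we can take $\gamma=1+\sqrt{-17}$. The two candidates over $A=\Q(\zeta_8,\sqrt{17})$ are obtained by adjoining a square root of $(1+i)\gamma$ or of $\sqrt2\,\gamma$. The first is the value field of an admissible character for every odd $\ell$, and the second for none.
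\end{rem}

\section{Counting rationality fields}

Theorem~\ref{thm:class} counts the rationality fields for one $E$. To sum over $E$ we need to control the overlaps.

\begin{lem}\label{lem:unique}
Let $K$ be a rationality field as in Theorem~\ref{thm:class}. If $C\simeq\Cl(E)^{2\ell}$ has exponent $n>2$, then $K$ arises from no other imaginary quadratic field.
\end{lem}

\begin{proof}
The field $\Omega=K\Qab$ is Galois over $\Q$ and depends only on $K$. Conjugation acts on $\Cl(E)$ by inversion. So by \eqref{eq:kummer}, $\Gal(\Omega/\Qab)$ has exponent $n$, and $G_\Q$ acts on it through the product of $\chi_E$ and the mod $n$ cyclotomic character. For $n>2$ this action determines $\chi_E$.
\end{proof}

\subsection{Odd degrees}

\begin{proof}[Proof of Corollary~\ref{cor:odd}]
If $d=h_E[A:\Eg]$ is odd, then $\Eg=E$, $C=\Cl(E)$, and $E$ is the only quadratic subfield of $A$. Hence either $A=E$, or $E=\Q(\sqrt{-p})$ and $A=\Q(\zeta_{p^j})$ with $p\equiv3\bmod4$. The formula in the corollary counts these pairs $(E,A)$.

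Since $h_E$ is odd and $h_{\Q(\sqrt{-p})}<p$, the orders of $\mu_A$ and $C$ are coprime. So $\Hom(C,\mu_\infty)$ maps onto $\Hom(C,\mu_\infty/\mu_A)$, and $\Gal(\Omega/\Qab)$ permutes the splittings of \eqref{eq:seq} transitively. Each pair therefore gives a single isomorphism class of fields $K$.

If $h_E=1$, then $K=\Q(\zeta_{p^j})^+$, which determines the pair. If $h_E>1$, then $K$ is not abelian. Its conjugates arise from the same $E$, so its isomorphism class determines $E$ by Lemma~\ref{lem:unique}, and then $A=EK\cap\Qab$.
\end{proof}

\subsection{Large degrees}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We start with the argument of Ellenberg and Venkatesh \cite{EV}, which is also combined with a zero-free half-plane in \cite{FSW}. Let $\fp,\fq$ lie above distinct split primes less than $(|\Delta_E|/4)^{1/(2\ell)}$. Then $(\fp\bar\fq)^\ell$ is not principal, because a generator would be an element of $\fo_E\setminus\Z$ of norm less than $|\Delta_E|/4$. By Lemma~\ref{lem:split},
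\begin{equation}\label{eq:EV}
\#\Cl(E)^\ell\gg_{\ell,\eps}|\Delta_E|^{1/(2\ell)-\eps}.
\end{equation}

Let $\omega$ count distinct prime factors. If $A=\Eg(\mu_w)$, then
\[ [A:\Eg]\ge a_w:=\varphi(w)/2^{\omega(w)}\gg_\eps w^{1-\eps}. \]
By Theorem~\ref{thm:class}, each $E$ thus contributes $O_\eps(X^{1+\eps})$ fields to $R_k(X)$. By \eqref{eq:EV}, only $O_{\ell,\eps}(X^{2\ell+\eps})$ fields $E$ contribute. This proves the upper bound.

Now let $k=2$. If $C$ has exponent at most $2$, then $h_E\le4^{\omega(\Delta_E)}$. By \eqref{eq:EV} this happens for only finitely many $E$, and these contribute $O(X^{1+\eps})$. For all other $E$ there are no overlaps, by Lemma~\ref{lem:unique}.

Put $g_{w,a}(\Delta_E)=1$ if $\Eg(\mu_w)$ has exactly $w$ roots of unity and has degree $a$ over $\Eg$, and put $g_{w,a}(\Delta_E)=0$ otherwise. The field $\Eg(\mu_w)$ is the compositum of its linearly disjoint subfields of prime power conductor. So $g_{w,a}$ depends only on the factors $\delta_p$ with $p\mid6w$, and it is a periodic function of $\Delta_E$. We have $\#C=2^{1-\omega(\Delta_E)}h_E$. In the notation of Lemma~\ref{lem:sum}, the number of pairs $(E,L)$ with $L$ a candidate, $\#\mu_L=w$ and $[L:E]\le X$ is therefore
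\[ T_w(X)=2\sum_{a\le\varphi(w)}S(g_{w,a};X/a). \]

By that lemma, $T_w(X)X^{-3}\sqrt{\log X}$ tends to $2\sum_ac(g_{w,a})a^{-3}$. The special fields contribute nothing to this limit, so imposing \eqref{eq:GW} does not change it. Moreover, uniformly in $w$,
\[ T_w(X)\le2S(1;X/a_w)\ll a_w^{-2}X^3/\sqrt{\log X}, \]
and $\sum_wa_w^{-2}<\infty$. Dominated convergence gives the asymptotic formula, with
\[ c=2\sum_{w,a}c(g_{w,a})\,a^{-3}. \]
The terms with $a=1$ add up to $2c(1)$, so $c>0$.
\end{proof}

\appendix

\section{Two analytic estimates}\label{sec:app}

This appendix derives from Theorem~\ref{thm:qrh} the two estimates used above. The first is the standard argument with the explicit formula, as in \cite{LO}.

\begin{lem}\label{lem:split}
There is an absolute effective constant $c_1$ with the following property. If $N/\Q$ is Galois of degree $n\ge2$ and $x\ge c_1(\log|\Delta_N|)^{32}$, then $\gg x/(n\log x)$ primes $p\le x$ split completely in $N$.
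\end{lem}

\begin{proof}
Fix a nonzero smooth function $\phi\ge0$ supported in $[\frac12,1]$. Minkowski's bound gives $n\ll\log|\Delta_N|$. The number of nontrivial zeros of $\zeta_N$ with imaginary part within $1$ of $T$ is $O(\log|\Delta_N|+n\log(2+|T|))$ \cite{LO}. The explicit formula and Theorem~\ref{thm:qrh} therefore give
\[ \sum_{\fa}\Lambda(\fa)\,\phi(\Nm\fa/x)=x\int\phi+O\bigl(x^{31/32}\log|\Delta_N|\bigr). \]
The terms in which $\Nm\fa$ is not prime contribute $O(n\sqrt x)$. Ramified primes divide the different, so they contribute $O(\log|\Delta_N|)$. All other terms come from completely split primes $p\le x$, each of which contributes $O(n\log x)$.
\end{proof}

The second estimate is a weighted form of Soundararajan's count of fields with bounded class number \cite{sound}. Like that count, it rests on complex moments of $L(1,\chi)$; compare \cite{GS}.

\begin{lem}\label{lem:sum}
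Let $g:\Z\to[0,1]$ be periodic. There is $c(g)\ge0$, with $c(1)>0$, such that
\[ S(g;Y):=\sum_{E:\,h_E\le Y}g(\Delta_E)\,2^{-\omega(\Delta_E)}h_E=(c(g)+o(1))\frac{Y^3}{\sqrt{\log Y}}. \]
The special fields contribute $o(Y^3/\sqrt{\log Y})$.
\end{lem}

\begin{proof}
Let $\Delta$ run over negative fundamental discriminants. For a large parameter $D$, give $\Delta$ the mass $v_D(\Delta)=g(\Delta)2^{-\omega(\Delta)}\sqrt{\log D}/D$. We first show that
\begin{equation}\label{eq:moment}
\lim_{D\to\infty}\sum_{|\Delta|\le D}v_D(\Delta)\,L(1,\chi_\Delta)^z
\end{equation}
exists for each $z\in\C$ and is continuous in $z$.

Put $\delta=1/64$. By Theorem~\ref{thm:qrh} and Littlewood's argument \cite[Section 14.2]{titchmarsh}, every nonprincipal $\chi\bmod q$ satisfies $L(s,\chi)^z\ll_{z,\eps}(q(2+|s|))^\eps$ for $\operatorname{Re}s\ge1-\delta$. Shifting contours gives, for $|\Delta|\le D$,
\begin{gather}
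L(1,\chi_\Delta)^z=\sum_{n\ge1}\frac{d_z(n)\chi_\Delta(n)}{n}\exp(-n/D)+O(D^{-\delta+\eps}),\label{eq:approx}\\
\sum_{m\le D}\mu^2(m)2^{-\omega(m)}\chi(m)\ll q^\eps D^{1-\delta+\eps}.\label{eq:charsum}
\end{gather}
Here $d_z(n)$ is the $n$-th coefficient of $\zeta(s)^z$. For \eqref{eq:charsum} we use that the generating series is $L(s,\chi)^{1/2}$ times an Euler product which is bounded for $\operatorname{Re}s\ge3/4$.

Let $Q$ be a period of $g$ divisible by $8$, and insert \eqref{eq:approx} into \eqref{eq:moment}. Write $\Delta=-m_0m$, where $m$ is prime to $Q$ and all prime factors of $m_0$ divide $Q$. There are finitely many $m_0$. For each of them, expand $g(\Delta)$ and the congruence condition for $\Delta$ to be fundamental in characters of $m\bmod Q$.

If some prime $p\nmid Q$ divides $n$ to an odd power, all the resulting characters of $m$ are nonprincipal modulo $Qn$. By \eqref{eq:charsum}, these $n$ contribute $o(1)$ in total. Each remaining $n$ is a square times a divisor of $Q$, so the sum of $|d_z(n)|/n$ over them converges, locally uniformly in $z$. For these $n$, the Selberg--Delange theorem \cite[II.5]{tenenbaum} and \eqref{eq:charsum} show that $\sum_{|\Delta|\le D}v_D(\Delta)\chi_\Delta(n)$ is uniformly bounded and has a limit. Dominated convergence proves our claim about \eqref{eq:moment}. For $g=1$ and $z=0$ the limit is positive.

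Taking $z$ imaginary, L\'evy's continuity theorem shows that the weighted distribution of $y=L(1,\chi_\Delta)$ over $|\Delta|\le D$ tends weakly to a finite measure $\nu_g$ on $(0,\infty)$, with $\nu_1\ne0$. Put $u=|\Delta|/D$. Applying this with fixed multiples of $D$, we see that the distribution of $(u,y)$ on any strip $0<u\le U$ tends to $du\,d\nu_g(y)$.

Now take $D=(\pi Y)^2$. The class number formula reads $h_E=Yy\sqrt u$ for $\Delta<-4$. Hence
\[ S(g;Y)=\frac{YD}{\sqrt{\log D}}\sum_\Delta v_D(\Delta)\,\Phi(u,y)+O(1), \]
where $\Phi(u,y)=y\sqrt u$ if $y\sqrt u\le1$ and $\Phi(u,y)=0$ otherwise. The function $\Phi$ is bounded, and it is continuous outside a null set for $du\,d\nu_g$. Also $\Phi\le u^{-2}y^{-4}$. So by \eqref{eq:moment} with $z=-4$ and a dyadic decomposition, the terms with $u>U$ contribute $O(1/U)$ to the sum. The sum therefore tends to the finite limit $\iint\Phi\,du\,d\nu_g=\frac23\int y^{-2}\,d\nu_g$. This proves the asymptotic formula, with
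\[ c(g)=\frac{\sqrt2\,\pi^2}{3}\int y^{-2}\,d\nu_g(y). \]

All odd prime factors of a special discriminant are $\pm1\bmod8$. By the Selberg--Delange theorem, the sum of $2^{-\omega(\Delta)}$ over special $|\Delta|\le UD$ is $O_U(D(\log D)^{-3/4})$. Their total mass on $u\le U$ thus tends to $0$, and the same bound for $u>U$ gives the last assertion.
\end{proof}

\begin{thebibliography}{FSW26}

\bibitem[AT68]{AT} E. Artin and J. Tate, \emph{Class field theory}, Benjamin, 1968.

\bibitem[BK72]{BK} D. W. Boyd and H. Kisilevsky, \emph{On the exponent of the ideal class groups of complex quadratic fields}, Proc. Amer. Math. Soc. \textbf{31} (1972), 433--436.

\bibitem[CT26]{CT} Cureton and Thorner, \emph{Report: A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math preprint, hexagon:2610.00200v2 (2026).

\bibitem[EV07]{EV} J. S. Ellenberg and A. Venkatesh, \emph{Reflection principles and bounds for class group torsion}, Int. Math. Res. Not. (2007), rnm002.

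\bibitem[FSW26]{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem[Gon11]{gonzalez} J. Gonz\'alez, \emph{Finiteness of endomorphism algebras of CM modular abelian varieties}, Rev. Mat. Iberoam. \textbf{27} (2011), 733--750.

\bibitem[GS03]{GS} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[KP26]{KP} S. Kawaguchi and F. Pazuki, \emph{Infinite extensions with finitely many CM moduli}, arXiv:2603.16358.

\bibitem[LO77]{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in Algebraic number fields, Academic Press, 1977, 409--464.

\bibitem[Liu26]{liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

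\bibitem[Mar25]{martin} K. Martin, \emph{Rationality fields of CM modular forms}, arXiv:2509.24119.

\bibitem[Ope26]{openai} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint (2026), \url{github.com/openai/math}.

\bibitem[OS18]{OS} M. Orr and A. N. Skorobogatov, \emph{Finiteness theorems for K3 surfaces and abelian varieties of CM type}, Compos. Math. \textbf{154} (2018), 1571--1592.

\bibitem[Rib77]{ribet} K. A. Ribet, \emph{Galois representations attached to eigenforms with Nebentypus}, Lecture Notes in Math. 601, Springer, 1977, 17--51.

\bibitem[Roh80]{rohrlich} D. E. Rohrlich, \emph{Galois conjugacy of unramified twists of Hecke characters}, Duke Math. J. \textbf{47} (1980), 695--703.

\bibitem[Sch88]{schappacher} N. Schappacher, \emph{Periods of Hecke characters}, Lecture Notes in Math. 1301, Springer, 1988.

\bibitem[Sch77]{schinzel} A. Schinzel, \emph{Abelian binomials, power residues and exponential congruences}, Acta Arith. \textbf{32} (1977), 245--274.

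\bibitem[Sch09]{schutt} M. Sch\"utt, \emph{CM newforms with rational coefficients}, Ramanujan J. \textbf{19} (2009), 187--205.

\bibitem[Ser79]{serre} J.-P. Serre, \emph{Local fields}, Springer, 1979.

\bibitem[Sou07]{sound} K. Soundararajan, \emph{The number of imaginary quadratic fields with a given class number}, Hardy--Ramanujan J. \textbf{30} (2007), 13--18.

\bibitem[Tay02]{taylor} R. Taylor, \emph{Remarks on a conjecture of Fontaine and Mazur}, J. Inst. Math. Jussieu \textbf{1} (2002), 125--143.

\bibitem[Ten15]{tenenbaum} G. Tenenbaum, \emph{Introduction to analytic and probabilistic number theory}, 3rd ed., Amer. Math. Soc., 2015.

\bibitem[Tit86]{titchmarsh} E. C. Titchmarsh, \emph{The theory of the Riemann zeta-function}, 2nd ed., Oxford Univ. Press, 1986.

\bibitem[Tsi12]{tsimerman} J. Tsimerman, \emph{Brauer--Siegel for arithmetic tori and lower bounds for Galois orbits of special points}, J. Amer. Math. Soc. \textbf{25} (2012), 1091--1117.

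\bibitem[UY15]{UY} E. Ullmo and A. Yafaev, \emph{Nombre de classes des tores de multiplication complexe et bornes inf\'erieures pour les orbites galoisiennes de points sp\'eciaux}, Bull. Soc. Math. France \textbf{143} (2015), 197--228.

\bibitem[Wat04]{watkins} M. Watkins, \emph{Class numbers of imaginary quadratic fields}, Math. Comp. \textbf{73} (2004), 907--938.

\bibitem[Wei73]{weinberger} P. J. Weinberger, \emph{Exponents of the class groups of complex quadratic fields}, Acta Arith. \textbf{22} (1973), 117--124.

\bibitem[Yan04]{yang} T. Yang, \emph{On CM abelian varieties over imaginary quadratic fields}, Math. Ann. \textbf{329} (2004), 87--117.

\end{thebibliography}

\end{document}
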